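\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dloc}{\D_{\rm loc}}
\newcommand{\rmC}{{\rm C}}
\newcommand{\rmD}{{\rm D}}
\newcommand{\rme}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

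\begin{document}

\title{Discrete schemes for locally Feller processes:\\ a direct proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:}~Gradinaru and Haugomat proved that a sequence of Markov chains converges to the possibly exploding solution of a well-posed martingale local problem if and only if the associated operators converge locally uniformly. We give a short and self-contained proof of this theorem. Its one tool is the running minimum of the distance from the path to the cemetery point. Taken as a second coordinate, this minimum turns the local Skorokhod topology into the ordinary one. Taken as a weight, it identifies the limit and gives an explicit formula for the approximating test functions.

\noindent{\bf Key words:}~Markov chains, discrete schemes, locally Feller processes, martingale problem, explosion, Skorokhod topology, resolvent

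\noindent{\bf MSC2010 Subject Classification:}~Primary 60J25; Secondary 60B10, 60J05, 60G44, 60J35\par}

\section{Introduction}

Markov chains with small time steps are the usual way to construct and to simulate Markov processes. When the limit is a Feller process, convergence of the chains is equivalent to uniform convergence of their generators on a core (see Trotter \cite{Tr58}, Kurtz \cite{Ku69}, and Kallenberg \cite{Ka02}, Thms.~19.25 and 19.28). For operators with unbounded coefficients this is often too much to ask. The generators may converge only on compact sets, a core may be unknown, and the limit may explode.

Gradinaru and Haugomat removed these restrictions in Theorem 3.2 of \cite{GH17c}, the result on which their schemes for L\'evy-type processes and for diffusions in a potential are built. They assume only that a martingale local problem is well-posed. They show that convergence of the chains for the local Skorokhod topology is then equivalent to locally uniform convergence of the operators.

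Their proof, the only one known to us, runs through three papers. In \cite{GH17c} the chains are given exponential holding times, and two lemmas show that this does not alter the limit. The problem is thereby reduced to the continuous time theorem of \cite{GH17b}. That theorem rests on a time change which makes all the families Feller at once, and on the description of the generators of time-changed Feller semi-groups. The continuity of this time change and a tightness criterion for exploding paths are in turn established in \cite{GH17a}.

We prove the theorem in full, working with the chains themselves. We take the definitions from these papers but need none of their results on tightness, time change or convergence, and we use no semi-group theory. The difficulty is that a chain may go far away and come back, whereas the limit stays at the cemetery point $\Delta$ for ever. We therefore keep track of
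\[
m_t:=\inf_{s\leq t}d(X_s,\Delta),
\]
which cannot come back. The pair $(X_t,m_t)$ is an ordinary cadlag path in a compact cone, so the classical Aldous criterion applies to it. A cut-off $W_t$ of $m_t$ makes $h(X_t)W_t$ a continuous function on this cone for every continuous $h$, bounded or not. The limit is then identified by one supermartingale. For the converse, the test function which approximates $f$ is
\[
a\longmapsto\Ebf^n_a\int_0^\infty\rme^{-t}(f-Lf)(X_t)\,W_t\,\dd t .
\]

Several ideas are borrowed. The cone and the use of a running extremum to compare exploding paths come from Chandra, Chevyrev, Hairer and Shen \cite{CCHS22}, \S1.5.1, who treat continuous paths and extend a construction of \cite{BCCH21}. Resolvents serve as test functions in the classical theory \cite{Tr58,Ku69}. Proving tightness and then identifying the limit is the method of Stroock and Varadhan \cite{SV06}, and checking Aldous' condition through the Markov property is as in \cite{Ka02}, Thm.~19.25. Our contribution is to recognise the local Skorokhod topology on the cone, and to use the weight $W$ in both directions of the equivalence.

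The paper is arranged as follows. Section 2 fixes the setting and introduces the cone and the weight. Section 3 states and proves the theorem. The appendix lists the classical facts that we use.

\section{Martingale local problem setting and a lift of the paths}

Throughout, $S$ is a locally compact Polish space and $S^\Delta=S\cup\{\Delta\}$ is its one-point compactification ($\Delta$ is isolated when $S$ is compact). Fix a metric $d\leq1$ on $S^\Delta$ and put
\[
K_c:=\{a\in S^\Delta\,|\,d(a,\Delta)\geq c\},\qquad c>0.
\]
These are compact subsets of $S$, and every compact subset of $S$ lies in one of them. We write $A\Subset S$ when $A$ is relatively compact in $S$. The space $\rmC(S)$ of continuous functions carries the topology of locally uniform convergence. The space $\rmC_0(S)$ carries the uniform norm $\|\cdot\|$, and its elements are extended by $f(\Delta)=0$.

For a path $x:\R_+\to S^\Delta$ set
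\[
m_t(x):=\inf_{s\leq t}d(x_s,\Delta),\qquad \xi(x):=\inf\{t\,|\,m_t(x)=0\},
\]
\[
I(x):=\big\{t\geq0\,\big|\,\{x_s\}_{s<t}\Subset S\big\}=\{0\}\cup\{t>0\,|\,m_{t-}(x)>0\}.
\]
Following \cite{GH17a}, $\Dloc(S)$ is the set of right-continuous paths $x$ which equal $\Delta$ from time $\xi(x)$ on and have a left limit at every $t\in I(x)\setminus\{0\}$. Its \emph{local Skorokhod topology} is the metrisable topology in which $x^k\to x$ if and only if, for some increasing homeomorphisms $\lambda^k$ of $\R_+$,
\begin{equation}\label{eqloc}
\forall t\in I(x),\qquad\sup_{s\leq t}d\big(x_s,x^k_{\lambda^k_s}\big)+\sup_{s\leq t}|\lambda^k_s-s|\longrightarrow0 .
\end{equation}
The canonical process is $X$, and $\Fc_t:=\sigma(X_s,\,s\leq t)$.

Let $L\subset\rmC_0(S)\times\rmC(S)$, and let $\rmD(L)$ be its projection on the first factor. A probability $\Pbf$ on $\Dloc(S)$ solves the \emph{martingale local problem}, written $\Pbf\in\Mc(L)$, when for all $(f,g)\in L$ and all open $U\Subset S$ the process
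\begin{equation}\label{eqM}
M^U_t:=f(X_{t\wedge\tau^U})-\int_0^{t\wedge\tau^U}g(X_s)\,\dd s,\qquad
\tau^U:=\inf\{t\,|\,X_t\notin U\text{ or }X_{t-}\notin U\},
\end{equation}
is a $\Pbf$-martingale for $(\Fc_t)_t$, or equivalently for $(\Fc_{t+})_t$. The problem is \emph{well-posed} when exactly one solution $\Pbf_a$ starts from each $a\in S$. In that case $g=:Lf$ is determined by $f$, since $g(a)$ is the right derivative at $0$ of $t\mapsto\Ebf_af(X_{t\wedge\tau^U})$ for $U\ni a$. We let $\Pbf_\Delta$ be the Dirac mass at the constant path $\Delta$, and $\Pbf_\mu:=\int\Pbf_a\,\mu(\dd a)$ for $\mu\in\Pcal(S^\Delta)$.

We now introduce the cone. Let $E$ be the set of pairs $(a,r)$ with $a\in S^\Delta$ and $0\leq r\leq d(a,\Delta)$, in which all the pairs $(a,0)$ are identified with $(\Delta,0)$. Put
\[
\rho\big((a,r),(a',r')\big):=|r-r'|+(r\wedge r')\,d(a,a')\ \leq\ r\vee r' .
\]
This is a metric. Indeed, add to $S^\Delta$ a point $*$ at distance $1$ from all the others, and represent $(a,r)$ by the function equal to $a$ on $[0,r)$ and to $*$ on $[r,1]$; then $\rho$ is the ${\rm L}^1$ distance. The space $E$ is compact, being a continuous image of a closed subset of $S^\Delta\times[0,1]$. Let $\D(E)$ be the space of cadlag paths in $E$, with the ordinary Skorokhod topology.

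\begin{lemma}[Lift]\label{lmLift}
The map $x\mapsto\widehat x$, where $\widehat x_t:=(x_t,m_t(x))$, is a homeomorphism from $\Dloc(S)$ onto a closed subset of $\D(E)$.
\end{lemma}

The proof is elementary and is given at the end of Section 3. It follows that $\Dloc(S)$ is Polish, and that a sequence of laws of $X$ is tight as soon as the laws of $\widehat X$ are. Note also that $X$ and $\widehat X$ generate the same filtration.

Finally we define the weight. For $c>0$ let $\theta(r):=1\wedge(2r/c-1)^+$ and
\begin{equation}\label{eqW}
\phi(a):=\theta(d(a,\Delta)),\qquad W_t:=\theta(m_t(X))=\inf_{s\leq t}\phi(X_s).
\end{equation}
Thus $\{\phi=1\}=K_c$ and $\{\phi>0\}\subset K_{c/2}$. A product with a vanishing weight is always read as $0$. For $h\in\rmC(S)$ the function $H(a,r):=h(a)\theta(r)$ is continuous on $E$, hence bounded, and
\begin{equation}\label{eqH}
h(X_t)\,W_t=H(\widehat X_t).
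\end{equation}

\section{Convergence of discrete time families}

\begin{definition}[cf.\ Definition 3.1 in \cite{GH17c}]
A \emph{discrete time locally Feller family} is the family of laws, indexed by the starting point, of a time-homogeneous Markov chain $(Y_k)_{k\in\N}$ on $S^\Delta$ which is absorbed at $\Delta$, and whose transition operator maps $\rmC_0(S)$ into the space $\rmC_b(S)$ of bounded continuous functions.
\end{definition}

For each $n$ take such a family, with transition operator $T_n$, and a time step $\eps_n>0$. We denote by $\Pbf^n_\mu$ the law on $\Dloc(S)$ of $(Y_{\lfloor t/\eps_n\rfloor})_t$ when $Y_0$ has law $\mu$. Under $\Pbf^n_\mu$ we keep the notation $Y_k=X_{k\eps_n}$. Set $L_n:=(T_n-{\rm id})/\eps_n$.

\begin{theorem}[Convergence; Theorem 3.2 in \cite{GH17c}]\label{thmMain}
Let $L\subset\rmC_0(S)\times\rmC(S)$ have a dense domain and a well-posed martingale local problem, and let $\eps_n\to0$. The following assertions are equivalent:
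\begin{enumerate}
\item[a)] $\Pbf^n_{\mu_n}\to\Pbf_\mu$ weakly on $\Dloc(S)$ whenever $\mu_n\to\mu$ weakly in $\Pcal(S^\Delta)$;
\item[b)] $\Pbf^n_{a_n}\to\Pbf_a$ weakly on $\Dloc(S)$ whenever $a_n\to a$ in $S$;
\item[c)] for every $f\in\rmD(L)$ there are $f_n\in\rmC_0(S)$ such that $f_n\to f$ uniformly and $L_nf_n\to Lf$ uniformly on compact sets.
\end{enumerate}
\end{theorem}

The next example shows why the classical argument needs a weight.

\begin{example}
Let $S=\N$ and $Lf=-f$, so that the limit stays where it is and is killed at rate one. Let the $n$th chain jump from any $a\neq n$ to $n$ with probability $\eps_n<1$ and otherwise stay at $a$, and let it move from $n$ to $0$ at the next step. Then $L_nf(a)=f(n)-f(a)$ for $a\neq n$, so c) holds with $f_n=f$. Yet $\Pbf^n_0(X_t=0)\to1$, while $\Pbf_0(X_t=0)=\rme^{-t}$. Neither the semi-groups nor the resolvents converge to those of the limit.
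\end{example}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Dirac masses give a)$\Rightarrow$b). We prove b)$\Rightarrow$a) in Step 1, b)$\Rightarrow$c) in Step 2, and c)$\Rightarrow$b) in Steps 3 and 4. For given $f\in\rmD(L)$ and $c>0$ we use $\phi$ and $W$ from \eqref{eqW}, and we write
\[
g:=Lf,\qquad\eta:=c+\sup_{a\in S^\Delta\setminus K_c}|f(a)|.
\]
Note that $\eta\to0$ as $c\to0$.

\medskip\noindent
{\sl Step 1) From points to measures.}
Assume b), and let $F$ be bounded and continuous on $\Dloc(S)$. Then $\Ebf^n_{a_n}F\to\Ebf_aF$ whenever $a_n\to a$ in $S^\Delta$. For $a\in S$ this is b). For $a=\Delta$ it holds because, by \eqref{eqloc}, any paths whose starting points tend to $\Delta$ converge to the constant path $\Delta$. By Lemma \ref{lmCC},
\begin{equation}\label{equnif}
a\mapsto\Ebf_aF\ \text{ is continuous on }S^\Delta\quad\text{and}\quad\sup_{a\in S^\Delta}|\Ebf^n_aF-\Ebf_aF|\longrightarrow0 .
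\end{equation}
Integrating against $\mu_n$ gives a).

\medskip\noindent
{\sl Step 2) The weighted resolvent.}
Assume b). Fix $f\in\rmD(L)$ and $c>0$, put $h:=f-g$, and define
\[
F:=\int_0^\infty\rme^{-t}h(X_t)W_t\,\dd t,\qquad u_n(a):=\Ebf^n_aF,\qquad u(a):=\Ebf_aF .
\]
By \eqref{eqH} and Lemmas \ref{lmLift} and \ref{lmD}, $F$ is bounded and continuous. Hence $\|u_n-u\|\to0$ by \eqref{equnif}.

We first compute $L_nu_n$. We have
\[
u_n(a)=(1-\rme^{-\eps_n})\sum_{k\geq0}\rme^{-k\eps_n}\,\Ebf^n_a\Big[h(Y_k)\min_{j\leq k}\phi(Y_j)\Big],
\]
and the series converges uniformly. Each expectation has the form $\Ebf^n_a\Phi(Y_0,\dots,Y_k)$ with $\Phi\in\rmC_0(S^{k+1})$, and such a function of $a$ lies in $\rmC_0(S)$. Indeed, for $\Phi=v_0\otimes\dots\otimes v_k$ it equals $v_0T_n(v_1T_n(\cdots v_k))$, and these products span a dense subspace by the Stone--Weierstrass theorem. So $u_n\in\rmC_0(S)$. If $a\in K_c$, then $\phi(Y_0)=1$ can be dropped from the minimum for $k\geq1$, and the Markov property gives $u_n(a)=(1-\rme^{-\eps_n})h(a)+\rme^{-\eps_n}T_nu_n(a)$. Therefore
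\begin{equation}\label{eqLu}
L_nu_n=\frac{\rme^{\eps_n}-1}{\eps_n}\,(u_n-h)\longrightarrow u-h=g+(u-f)\quad\text{uniformly on }K_c .
\end{equation}

Next we show that $\|u-f\|\leq\eta$. For $0<r<1$ consider the $(\Fc_{t+})_t$-stopping time $\sigma_r:=\inf\{t\,|\,\phi(X_t)<r\}$. It satisfies $\sigma_r\leq\tau^U$ for $U:=\{\phi>0\}\Subset S$, so optional stopping gives $\Ebf_aM^U_{t\wedge\sigma_r}=f(a)$. Integrating this against $\rme^{-t}\dd t$, we get
\[
f(a)=\Ebf_a\int_0^\infty\rme^{-t}h(X_t)\1_{\{t<\sigma_r\}}\,\dd t+\Ebf_a\big[\rme^{-\sigma_r}f(X_{\sigma_r})\1_{\{\sigma_r<\infty\}}\big].
\]
By right-continuity $\phi(X_{\sigma_r})\leq r<1$, so the last term is at most $\eta$ in absolute value. Moreover $W_t>r$ implies $t<\sigma_r$, which implies $W_t\geq r$. Thus $\int_0^1\1_{\{t<\sigma_r\}}\dd r=W_t$, and averaging over $r$ yields $|f(a)-u(a)|\leq\eta$.

Together with \eqref{eqLu} this gives
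\[
\limsup_{n\to\infty}\Big(\|u_n-f\|+\sup_{K_c}|L_nu_n-g|\Big)\leq2\eta .
\]
Take for $f_n$ the function $u_n$ built with $c=c_n$, where $c_n\to0$ slowly enough. This proves c).

\medskip\noindent
{\sl Step 3) Tightness.}
Assume c), and let $a_n\to a$ in $S$. Fix $\delta>0$ and integers $\ell_n$ with $\ell_n\eps_n\to0$. We claim that
\begin{equation}\label{eqexit}
\sup_{b\in K_{2\delta}}\Pbf^n_b(\kappa\leq\ell_n)\longrightarrow0,\qquad\text{where }\ \kappa:=\min\{k\,|\,d(Y_0,Y_k)\geq\delta\}.
\end{equation}
The functions $\beta_b:=(1-d(b,\cdot)/\delta)^+$, $b\in K_{2\delta}$, form a compact subset of $\rmC_0(S)$. Given $\gamma>0$, finitely many elements of $\rmD(L)$ approximate them all to within $\gamma/2$. Applying c) to these elements, we find a constant $C$ such that, for all large $n$ and all $b\in K_{2\delta}$, some $v\in\rmC_0(S)$ satisfies $\|v-\beta_b\|\leq\gamma$ and $|L_nv|\leq C$ on $K_\delta$. Under $\Pbf^n_b$ the chain stays in $K_\delta$ before time $\kappa$, and $\beta_b(Y_\kappa)=0$. Hence, by Dynkin's formula for chains,
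\[
\Pbf^n_b(\kappa\leq\ell_n)\leq\Ebf^n_b\big[\beta_b(b)-\beta_b(Y_{\kappa\wedge\ell_n})\big]
\leq2\gamma-\eps_n\Ebf^n_b\sum_{k<\kappa\wedge\ell_n}L_nv(Y_k)\leq2\gamma+C\ell_n\eps_n .
\]
This proves \eqref{eqexit}.

For any path and any $s\leq t$,
\[
\rho(\widehat x_s,\widehat x_t)=m_s-m_t+m_t\,d(x_s,x_t)\leq\min\Big\{d(x_s,\Delta),\ 2\sup_{s\leq s'\leq t}d(x_s,x_{s'})\Big\}.
\]
So the lift can move by $2\delta$ only if the path starts in $K_{2\delta}$ and moves by $\delta$. Let $\tau_n$ be bounded stopping times, let $t_n\downarrow0$, and put $\ell_n:=\lceil t_n/\eps_n\rceil$. Since $\lfloor\tau_n/\eps_n\rfloor$ is a stopping time of the chain, the Markov property at that time gives
\[
\Pbf^n_{a_n}\big(\rho(\widehat X_{\tau_n},\widehat X_{\tau_n+t_n})\geq2\delta\big)\leq\sup_{b\in K_{2\delta}}\Pbf^n_b(\kappa\leq\ell_n)\longrightarrow0 .
\]
By Aldous' criterion (Lemma \ref{lmAldous}) the laws of $\widehat X$ are tight. By Lemma \ref{lmLift} the sequence $(\Pbf^n_{a_n})_n$ is tight.

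\medskip\noindent
{\sl Step 4) Identification of the limit.}
Let $\Pbf$ be the limit of a subsequence of $(\Pbf^n_{a_n})_n$; clearly $\Pbf(X_0=a)=1$. By Prokhorov's theorem and well-posedness, b) follows once we show that $\Pbf\in\Mc(L)$. Fix $f\in\rmD(L)$ and $c>0$, and take $f_n$ as in c). We claim that
\[
N_t:=(f(X_t)+\eta)\,W_t-\int_0^tg(X_s)W_s\,\dd s
\]
is a $\Pbf$-supermartingale.

Under $\Pbf^n_{a_n}$ write $w_k:=W_{k\eps_n}$ and
\[
N^n_k:=(f_n(Y_k)+\eta)\,w_k-\eps_n\sum_{j<k}L_nf_n(Y_j)\,w_j .
\]
Let $n$ be so large that $\|f_n-f\|\leq c$. The weight is non-increasing. If $w_{k+1}<w_k$, then $Y_{k+1}\notin K_c$, and so $f_n(Y_{k+1})+\eta\geq0$. Hence in all cases
\[
N^n_{k+1}-N^n_k\leq w_k\big(f_n(Y_{k+1})-T_nf_n(Y_k)\big),
\]
and $N^n$ is a supermartingale. Moreover
\[
\big|N_t-N^n_{\lfloor t/\eps_n\rfloor}\big|\leq\|f_n-f\|+t\sup_{K_{c/2}}|L_nf_n-g|+\eps_n\sup_{K_{c/2}}|g|\longrightarrow0 .
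\]
Let $\T$ be the set of times at which $\widehat X$ is $\Pbf$-a.s.\ continuous; its complement is countable. Take $s_1,\dots,s_p\leq s<t$ in $\T$, and a non-negative continuous function $G$ of $(\widehat X_{s_1},\dots,\widehat X_{s_p})$. By \eqref{eqH} and Lemmas \ref{lmLift} and \ref{lmD}, the functional $(N_t-N_s)G$ is bounded and $\Pbf$-a.s.\ continuous. Along the subsequence we thus obtain
\[
\Ebf\big[(N_t-N_s)G\big]=\lim_n\Ebf^n_{a_n}\big[(N^n_{\lfloor t/\eps_n\rfloor}-N^n_{\lfloor s/\eps_n\rfloor})G\big]\leq0 .
\]
Such $G$ are dense in the non-negative part of ${\rm L}^1(\Fc_s,\Pbf)$, so $N$ is a supermartingale along $\T$. Being right-continuous and bounded on bounded time intervals, it is an $(\Fc_{t+})_t$-supermartingale on $\R_+$, as claimed.

Now let $U\Subset S$ be open, and take $c$ so small that $U\subset K_c$. Then $W=1$ before $\tau^U$, and $W_{t\wedge\tau^U}=\phi(X_{t\wedge\tau^U})$. Since $|f|(1-\phi)\leq\eta$, we get
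\[
\big|N_{t\wedge\tau^U}-M^U_t\big|\leq2\eta\qquad\text{for all }t .
\]
Letting $c\to0$, we see that $M^U$ is a uniform limit of supermartingales, hence a supermartingale. The same argument, applied to $-f$, $-g$ and $-f_n$, shows that $-M^U$ is one too. So $M^U$ is a martingale and $\Pbf\in\Mc(L)$.
\end{proof}

\begin{remark}
Steps 1 and 2 use neither uniqueness nor the density of $\rmD(L)$, but only that $\Pbf_a\in\Mc(L)$. They also show that the functions $f_n$ in c) can always be taken with compact support.
\end{remark}

It remains to prove the lemma of Section 2.

\begin{proof}[Proof of Lemma \ref{lmLift}]
Let $x\in\Dloc(S)$. The path $\widehat x$ is right-continuous. Its left limit at $t>0$ is $(x_{t-},m_{t-})$ if $t\in I(x)$, and $(\Delta,0)$ otherwise. So $\widehat x\in\D(E)$. The lift is injective because $x_t=\Delta$ whenever $m_t=0$. It also commutes with increasing homeomorphisms of time.

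Suppose that $x^k\to x$, with $\lambda^k$ as in \eqref{eqloc}. Then $\widehat x^k\circ\lambda^k\to\widehat x$ uniformly on $[0,t]$ for each $t\in I(x)$. If $\xi(x)=\infty$, this says that $\widehat x^k\to\widehat x$. Otherwise, given $\gamma>0$, choose $t\in I(x)$ with $m_t(x)<\gamma$, and redefine $\lambda^k$ to have slope one after $t$. Then $\sup_s|\lambda^k_s-s|\to0$. For large $k$, the second coordinates of $\widehat x^k\circ\lambda^k$ and of $\widehat x$ stay below $\gamma$ after time $t$, so these two paths are within $\gamma$ of each other on all of $\R_+$. Since $\gamma$ is arbitrary, $\widehat x^k\to\widehat x$.

Conversely, suppose that $\widehat x^k\to z$ in $\D(E)$. We must show that $z=\widehat x$ for some $x\in\Dloc(S)$ and that $x^k\to x$. Choose $\lambda^k\to{\rm id}$ such that the lifts of $y^k:=x^k\circ\lambda^k$ converge to $z$, both convergences being locally uniform. Write $z_t=(x_t,r_t)$, with $x_t=\Delta$ when $r_t=0$. Then $m(y^k)\to r$ locally uniformly, so $r$ is non-increasing. Let $J:=\{0\}\cup\{t>0\,|\,r_{t-}>0\}$. We claim that
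\begin{equation}\label{eqJ}
\forall t\in J,\qquad\sup_{s\leq t}d(y^k_s,x_s)\longrightarrow0 .
\end{equation}
The definition of $\rho$ gives uniform convergence on $[0,t)$, and also convergence at $t$ if $r_t>0$. If $r_t=0$, then $m_t(y^k)\to0$, whereas $m_{t-}(y^k)\to r_{t-}>0$ when $t>0$. Hence $d(y^k_t,\Delta)=m_t(y^k)$ for large $k$, and $y^k_t\to\Delta=x_t$. This proves \eqref{eqJ}.

By \eqref{eqJ}, $m_t(x)=r_t$ for $t\in J$, and both sides vanish for $t\notin J$. So $m(x)=r$ and $I(x)=J$. The path $x$ equals $\Delta$ from $\xi(x)$ on, and it inherits from $z$ its right-continuity and its left limits on $J\setminus\{0\}$. Thus $x\in\Dloc(S)$ and $z=\widehat x$. Finally, \eqref{eqJ} gives \eqref{eqloc}.
\end{proof}

\appendix
\section*{Appendix}
\stepcounter{section}

Besides Prokhorov's theorem, optional stopping and the Stone--Weierstrass theorem, we have used the three classical facts below. In all of them $(E,\rho)$ is a compact metric space.

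\begin{lemma}[cf.\ \S\S3.5 and 3.7 in \cite{EK86}]\label{lmD}
The space $\D(E)$ is Polish, and its Borel $\sigma$-algebra is generated by the coordinates. One has $z^k\to z$ if and only if there are increasing homeomorphisms $\lambda^k$ of $\R_+$ with $\lambda^k\to{\rm id}$ and $z^k\circ\lambda^k\to z$ locally uniformly. In that case $z^k_t\to z_t$ at every continuity point $t$ of $z$, hence for almost every $t$. Under any law on $\D(E)$, at most countably many times are jump times with positive probability.
\end{lemma}

\begin{lemma}[Aldous \cite{Al78}; cf.\ Theorem 16.11 in \cite{Ka02} and Corollary 3.7.4 in \cite{EK86}]\label{lmAldous}
Let $Z^n$ be random elements of $\D(E)$. Suppose that $\rho(Z^n_{\tau_n},Z^n_{\tau_n+t_n})\to0$ in probability for all constants $t_n\downarrow0$ and every bounded sequence $(\tau_n)_n$, where $\tau_n$ is a stopping time for the natural filtration of $Z^n$. Then the laws of the $Z^n$ are tight.
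\end{lemma}

\begin{lemma}[Continuous convergence]\label{lmCC}
Let $G_n,G:E\to\R$ satisfy $G_n(a_n)\to G(a)$ whenever $a_n\to a$. Then $G$ is continuous and $G_n\to G$ uniformly.
\end{lemma}
\begin{proof}
The hypothesis passes to subsequences, by filling the gaps with $a$. If $a_j\to a$, choose $n_j\uparrow\infty$ with $|G_{n_j}(a_j)-G(a_j)|<1/j$; then $G(a_j)\to G(a)$. If the convergence were not uniform, compactness would give $a_j\to a$ and $n_j\uparrow\infty$ with $|G_{n_j}(a_j)-G(a_j)|$ bounded away from $0$, although both terms tend to $G(a)$.
\end{proof}

\end{document}
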